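\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\wei}{\mathfrak{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lp}{\mathrm{lp}}
\newcommand{\E}{\mathbb{E}}

\title{Max Weight Independent Set in graphs with no induced odd subdivisions: A converse to the Poljak--Alekseev reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subdividing an edge twice raises the independence number by exactly one. This observation of Poljak and Alekseev is the standard source of hardness for \textsc{Maximum Weight Independent Set} in hereditary classes. We prove a converse for approximation. Let $H$ be any subcubic graph. In graphs with no induced subdivision of $H$ in which all paths have odd length, the problem has an efficient polynomial-time approximation scheme if the degree is bounded, and an approximation scheme running in subexponential time in general. For every other $H$ the problem is \textsf{APX}-hard.

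These classes include perfect graphs, line graphs, and graphs that exclude a long claw, long odd holes, an odd minor, or an induced minor. One local linear program is asymptotically exact on all of them when the degree is bounded. The main ingredient is a decomposition into pieces in which either all induced bipartite subgraphs grow slowly, or long induced paths have consistent parities.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \textsc{Maximum Weight Independent Set} problem (\textsc{MWI S}\kern0pt{} for short) is tractable in several graph classes for reasons that have little in common. One uses flows in bipartite graphs, matchings in line graphs, semidefinite programming in perfect graphs~\cite{GLS}, and, for an approximation scheme, separators in planar graphs~\cite{Baker}.

On the side of hardness, one construction keeps returning. The problem is \textsf{APX}-hard in subcubic graphs~\cite{AK}, and subdividing an edge twice raises the independence number by one~\cite{Poljak,Alekseev}. An \emph{odd subdivision} of $H$ is obtained by replacing every edge with a path of odd length, possibly one. A class that contains an odd subdivision of every subcubic graph thus encodes all the hard instances. We study the converse.
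\begin{quote}
Does \textsc{MWIS} become easier as soon as the odd subdivisions of a single subcubic graph are forbidden as induced subgraphs?
\end{quote}

The best understood case is that of graphs with no induced $S_{t,t,t}$, the subdivided claw with legs of length $t$. Chudnovsky, Pilipczuk, Pilipczuk, and Thomass\'e~\cite{CPPT} gave a quasipolynomial-time approximation scheme (QPTAS) and a subexponential-time algorithm for these graphs. They conjectured the same when all induced subdivisions of a subcubic forest are excluded. Majewski et al.~\cite{Majewski} improved both algorithms through an analog of the Gy\'arf\'as' path argument. The problem is now known to be solvable in quasipolynomial time~\cite{GLMPPR}, and in polynomial time if the degree is bounded~\cite{ACDR} or an induced biclique is excluded~\cite{CR}.

A second line of work excludes an induced minor. Korhonen and Lokshtanov~\cite{KL} proved a separator theorem in this setting, and Bonnet and Chang obtained a QPTAS~\cite{BC}. The problem can remain \textsf{NP}-hard even when the excluded graph is planar~\cite{BChard}.

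Neither line takes parity into account, so neither covers bipartite graphs. Results that do use parity concern odd-minor-free graphs~\cite{GGRSV,Tazari} or graphs with few pairwise non-adjacent odd cycles~\cite{DP}. They cover neither line graphs nor perfect graphs. For graphs with no long odd hole we are not aware of an earlier approximation scheme, even for bounded degree.

\medskip
A positive answer has to deal with all these classes together. Our main technical result does so with two kinds of pieces, defined in Section~\ref{sec:prelim}. The first kind has no \emph{bush}, that is, no large induced bipartite subgraph of small radius. Line graphs are the model case. The second kind has a \emph{consistent frame}, which $2$-colors long induced paths in a coherent way. Bipartite graphs are the model case, but such a piece may be full of triangles and short odd holes.

\begin{theorem}\label{thm:main}
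Let $H$ be subcubic, $\Delta\ge3$, and $\varphi\in(0,1)$. There are an integer $\rho\ge2$ with $(1+\varphi)^\rho\ge\rho^3$ and frame parameters such that for every $q$ there is $m_0$ with the following property. Given an $n$-vertex graph $G$ of maximum degree at most $\Delta$, one can in polynomial time either:
\begin{itemize}
\item output an induced odd subdivision of $H$, or
\item partition $V(G)$ into a set of size at most $3\varphi n$ and pairwise non-touching sets $V_1,\dots,V_p$, and find in every $V_i$ with $|V_i|>m_0$ a subset $F_i$ of size at least $(1-\varphi)|V_i|$ such that $G[F_i]$ has no $\rho$-bush, or $F_i$ is the live set of a $q$-consistent frame on $G[V_i]$, which is also output.
\end{itemize}
\end{theorem}

Here and below, the exponents of polynomials are absolute constants. We show that on both kinds of pieces one can round $\lp_k$, the relaxation that asks for consistent distributions of independent sets on balls of radius $k$.

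\begin{theorem}\label{thm:ptas}
Let $H$ be subcubic. Given $\eps>0$ and an $n$-vertex weighted graph $(G,\wei)$ of maximum degree at most $\Delta$ with no induced odd subdivision of $H$, one can in time $f(H,\Delta,\eps)\cdot n^{\Oh(1)}$ compute an independent set of weight at least $(1-\eps)\lp_k(G,\wei)$, where $k=k(H,\Delta,\eps)$. In particular, its weight is at least $1-\eps$ times the optimum.
\end{theorem}

The bound on the degree can be dropped at the price of subexponential time.

\begin{theorem}\label{thm:subexp}
Let $H$ be subcubic and let $\eps,\gamma>0$ be constants. In $n$-vertex graphs with no induced odd subdivision of $H$, \textsc{MWIS} can be $(1-\eps)$-approximated in time $\Oh(2^{\gamma n})$.
\end{theorem}

Both conclusions fail for the class of all subcubic graphs. The first fails unless $\mathsf P=\mathsf{NP}$. The second fails under Gap-ETH~\cite{Dinur}, since the reductions of~\cite{PY,AK} have linear size on sparse formulas. If $H$ is not subcubic, then no subcubic graph contains a subdivision of $H$. So the theorems cover exactly the graphs $H$ for which they can hold. They also give a dichotomy for classes.

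\begin{corollary}
Let $\mathcal C$ be a class closed under deleting vertices and undoing double subdivisions of edges. Then either $\mathcal C$ contains all subcubic graphs, or the conclusions of Theorems~\ref{thm:ptas} and~\ref{thm:subexp} hold in $\mathcal C$.
\end{corollary}

Several ideas come from earlier work. We use the sublinear expanders of Koml\'os and Szemer\'edi~\cite{KS}, and we grow balls past sets of limited contact, as in~\cite{LM}. The alternative between many parity-breaking paths and a consistent parity is modeled on odd minors~\cite{GGRSV}. Abrishami, Chudnovsky, Dibek, and Vu\v{s}kovi\'c~\cite{ACDV} turned parities of induced paths into submodularity. Rounding a linear program by sorting samples is the method of Kolmogorov, Thapper, and \v{Z}ivn\'y~\cite{KTZ}. Their operations act on each variable separately and ours does not, so our proof that sorting converges is different.

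Section~\ref{sec:prelim} contains the definitions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:ptas} and~\ref{thm:subexp} in Section~\ref{sec:algo}. Section~\ref{sec:conc} says what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $N(X)$ and $N[X]$ for the open and closed neighborhood of $X$, and $B(X,j)$ for the set of vertices within distance $j$ of $X$. With maximum degree at most $\Delta$ we have $|B(v,j)|\le\Delta^{j+1}$. Sets $X,Y$ \emph{touch} if $N[X]$ meets $Y$. Symmetric difference is denoted by $\oplus$. The \emph{length} of a path is its number of edges. A \emph{ray} is a one-way infinite induced path. Logarithms have base $2$.

A \emph{$\rho$-bush} is a connected induced bipartite subgraph with $\rho^3$ vertices and radius at most $\rho$.

\paragraph{Frames.}
\emph{Frame parameters} are an integer $\ell$, a real $\kappa\in(0,1)$, and an integer function $L$ with $L(t)\ge 2t/\kappa$. A \emph{frame} on $G$ consists of:
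\begin{itemize}
\item a set $F$ of \emph{live} vertices,
\item a rooted forest in $G$ of depth at most $\ell$ that contains $F$ and has no root in $N[F]$,
\item a bit $\pi(y)$ for every vertex $y$ of the forest.
\end{itemize}
The \emph{stalk} $S(y)$ is the forest path from $y$ to its root. We say that $y$ \emph{enters} an induced path $v_1v_2\dots$ of $G[F]$ if $v_1$ is the only vertex of the path in $N[S(y)]$, and $v_1\notin N[S(y)-y]$. In that case $y$ is adjacent to $v_1$, and $y$ gives $v_i$ the \emph{color} $\pi(y)+i \bmod 2$.

\begin{observation}\label{obs:enter}
If an induced path or ray $P$ of $G[F]$ meets $N[S(v)]$, then some $y\in S(v)$ enters a suffix of $P$.
\end{observation}
\begin{proof}
Among the vertices of $S(v)$ that touch $P$, let $y$ be the one nearest to the root. Start the suffix at the last vertex of $P$ in $N[y]$.
\end{proof}

The frame is \emph{$q$-consistent} if the following hold for every $t\in\{1,\dots,q\}$.
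\begin{description}
\item[(C1)] Suppose $y,y'$ enter paths that share their last $L(t)$ vertices and have at most $t$ other vertices each. Then $y$ and $y'$ give the shared vertices the same colors.
\item[(C2)] Suppose $y$ enters $v_1\dots v_{L(t)}$. Let $\Gamma$ be a set of at least $(1-\kappa)L(t)$ indices. For each $j\in\Gamma$, let $j'\in[j-t,j]$ be an index and let $y_j$ enter $v_{j'}v_{j'-1}\dots v_1$. Then for some $j\in\Gamma$, the vertices $y$ and $y_j$ give $v_{j'}$ the same color.
\end{description}
Thus (C1) says that colors do not depend on the entrance, and (C2) says that they cannot depend on the direction almost everywhere along a path.

\paragraph{Local solutions.}
A \emph{$k$-local solution} assigns to each vertex $v$ a probability distribution on the independent subsets of $B(v,k)$, so that any two distributions agree on the intersection of their balls. This is the local part of the Sherali--Adams hierarchy~\cite{SA}. Each vertex $v$ has a \emph{marginal} $x_v$, its probability of being chosen. We let $\lp_k(G,\wei)$ be the maximum of $\sum_v\wei(v)x_v$.

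For bounded $\Delta$ and $k$ this is a linear program of linear size. Its value is at least the optimum of \textsc{MWIS}, with equality if $G$ has at most $k$ vertices, and it does not increase with $k$. A local solution restricts to every induced subgraph, so $\lp_k$ is subadditive over partitions of $V(G)$.

\section{Main result}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. We first cut the graph into expanders. In an expander we collect gadgets of two types. Tripods will serve as the vertices of $H$, and switches will correct the parities of its edges. Enough gadgets can always be linked into an induced odd subdivision. To find the next gadget we fix three terminals. A bush yields a tripod between them. We then build a small network of paths leading to the first terminal, and read a frame from its parities. Any failure of (C1) or (C2) yields a switch.

Every subcubic graph is an induced subgraph of a cubic graph, so we assume that $H$ is cubic. Until the final proof, $G$ has $m$ vertices and maximum degree at most $\Delta$. The number $Q\ge2$ is a constant chosen later, and $m$ is large in terms of all constants. A nonempty set $X$ with $|X|\le m/2$ is \emph{sparse} if
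\[
|N(X)|<\begin{cases}\varphi|X| & \text{when } |X|\le Q,\\ \varphi|X|/\log^2|X| & \text{when } |X|>Q.\end{cases}
\]
The lemmas below assume that $G$ has no sparse set, so in particular $G$ is connected. Their proofs are polynomial-time algorithms which, on an arbitrary $G$, either succeed or meet a sparse set.

A set $D$ is \emph{thin around $X$} if $|D\cap B(X,j)|\le\theta|X|\exp(j^{1/5})$ for all $j\ge0$. The constant $\theta$ is given by the next lemma.

\begin{lemma}\label{lem:escape}
There are $\theta\in(0,1/8]$ and $C$, depending only on $\Delta$ and $\varphi$, with the following property. Let $1\le|X|\le\sqrt Q$, and let $D$ be a union of at most four sets that are thin around $X$. Then more than $m/2$ vertices can be reached from $X$ by paths in $G-D$ that have $\Oh(\log^4m)$ vertices, and at most $C(j+1)^6$ vertices in $B(X,j)$ for every $j$.
\end{lemma}
\begin{proof}
Put $g(j)=\exp(\varphi j^{1/4}/4)$ and $s_j=|X|g(j)/2$. For a constant $j_0$, let $Y_j=B(X,j^{1/6})$ if $j\ge j_0$, and $Y_j=\emptyset$ otherwise. Define
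\[X_0=X-D,\qquad X_{j+1}=N[X_j]-D-Y_{j+1}.\]
We show that $|X_j|\ge s_j$ until $|X_j|$ first exceeds $m/2$. This holds for $j=0$.

Take a subset of $X_j$ of size $\lceil s_j\rceil\le|X|g(j)$. If this size exceeds $Q\ge|X|^2$, then it is at most $g(j)^2$, and its logarithm is at most $j^{1/4}$. In either case the subset is not sparse, so $|N[X_j]|\ge s_j(1+\varphi/\sqrt{j+1})$. Also $s_{j+1}\le s_j(1+\varphi/(2\sqrt{j+1}))$. As $N[X_j]\subseteq B(X,j+1)$, it suffices to have
\[4\theta\exp\big((j+1)^{1/5}\big)+\frac{|Y_{j+1}|}{|X|}\le\frac{\varphi g(j)}{4\sqrt{j+1}}.\]
Since $|Y_j|\le|X|\Delta^{j^{1/6}+1}$, this holds for all $j$ when $\theta$ is small and $j_0$ is large.

So $|X_j|>m/2$ for some $j=\Oh(\log^4m)$. Every vertex of $X_j$ ends a sequence $x_0,\dots,x_j$ with $x_i\in X_i$ and consecutive terms equal or adjacent. If $x_i\in B(X,d)$, then $i<j_0$ or $i<d^6$. A path inside this sequence is as required.
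\end{proof}

We use three scales: $r=\lceil(\log\log m)^{10}\rceil$, $R=r^6$, and $R'=R^6$. Note that $\Delta^{\Oh(R')}=m^{o(1)}$. For large $m$, a set is thin around $X$ if it is a union of $\Oh(1)$ parts, each of which satisfies one of the following:
\begin{equation}\label{eq:thin}
\begin{array}{l}
\text{it has size $\log^{\Oh(1)}m$ and misses $B(X,r-1)$;}\\
\text{it has size $\Delta^{\Oh(r)}$ and misses $B(X,R/2)$;}\\
\text{it has size $\Delta^{\Oh(R)}$ and misses $B(X,R'/2)$.}
\end{array}
\end{equation}

\paragraph{Gadgets.}
A \emph{tripod} is an induced subdivided claw, and its \emph{tips} are its leaves. A \emph{switch} is a pair of induced paths with the same two ends, its \emph{tips}, whose lengths have different parity. Both are called \emph{gadgets}, and we require the following of them.
\begin{itemize}
\item A gadget has at most $\log^6m$ vertices, and its tips are at pairwise distance more than $R$.
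\item Each tip $a$ has a \emph{tail}. This is an initial segment, on $r+2$ vertices, of the leg or of both paths starting at $a$. It contains all gadget vertices in $B(a,r)$, and it avoids the center of a tripod.
\end{itemize}

\begin{lemma}\label{lem:assemble}
Given $|V(H)|$ tripods and $|E(H)|$ switches at pairwise distance more than $R$, one can find an induced odd subdivision of $H$.
\end{lemma}
\begin{proof}
Assign the tripods to the vertices of $H$ and the switches to its edges. Pair up the tips according to the incidences of $H$. We join the pairs one at a time by paths called \emph{links}.

For a pair $a,b$, let $D$ consist of the closed neighborhoods of the earlier links, the closed neighborhoods of all gadget vertices outside the tails of $a$ and $b$, and the balls $B(c,r)$ for all other tips $c$. The earlier links avoid $B(a,r)$ and $B(b,r)$. So by~\eqref{eq:thin}, $D$ is thin around $a$ and around $b$. By Lemma~\ref{lem:escape} some vertex is reachable from both tips. This gives a link in $G-D$ on $\Oh(\log^4m)$ vertices.

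Replace each link and its two tails by an induced path, inside their union, between the inner ends of the tails. Whichever path we keep from each switch, the result is an induced subdivision of $H$. For each edge, keep the one that makes the length odd.
\end{proof}

\paragraph{Terminals.}
Suppose that $\Oh(1)$ gadgets have been found, and let $Z$ be the set of vertices within distance $R$ of them. Choose \emph{terminals} $a_1,a_2,a_3$ at distance more than $R'$ from $Z$ and from each other. A vertex is \emph{far} if its distance from $Z\cup\{a_1,a_2,a_3\}$ exceeds $R'$. All but $m^{o(1)}$ vertices are far. Let $M_i$ be a shortest path from $a_i$ to a vertex $b_i$ at distance $2R$, and put
\[O_i=Z\cup\big(B(a_i,r+1)-M_i\big)\cup\bigcup_{j\ne i}B(a_j,4R).\]

An \emph{$i$-path} is an induced path in $G-O_i$ that ends at $a_i$ and has at most $\log^5m$ vertices. For $i\ne j$, an \emph{$ij$-connection} is an induced $a_i$--$a_j$ path made of an $i$-path, between $1$ and $\sqrt Q$ far vertices, and a $j$-path. Inside $B(a_i,r+1)$ it must follow $M_i$, and similarly at $a_j$. Hence two $ij$-connections of different parity form a switch disjoint from $Z$.

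\begin{lemma}\label{lem:access}
Let $X$ be a set of far vertices with $1\le|X|\le\sqrt Q$. Let $D$ be a union of at most three sets thin around $X$, with $|D|\le\log^6m$ and $D\cap B(a_i,3R)=\emptyset$. Then $G-D-X$ has an $i$-path $E$ on $\Oh(\log^4m)$ vertices whose first vertex, and no other, has a neighbor in $X$. Moreover, $N[E]$ is thin around every subset of $X$ of size at least some constant $c_0=c_0(\Delta,\varphi)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:thin}, $O_i$ is thin around $X$, and $O_i\cup D\cup B(X,r)$ is thin around $b_i$. Apply Lemma~\ref{lem:escape} from $X$ avoiding $O_i\cup D$, and from $b_i$ avoiding $O_i\cup D\cup B(X,r)$. Take two paths with a common end and append $M_i$. This is a walk from $X$ to $a_i$. Discard everything before its last visit to $N[X]$, and let $E$ be an induced path between the ends of the remaining walk, inside that walk.

For $j<r$, the set $N[E]$ has at most $(\Delta+1)C(j+2)^6$ vertices in $B(X,j)$. In total it has $\Oh(\log^4m)$ vertices. This gives the last assertion.
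\end{proof}

We call $E$ an \emph{exit} from $X$ to $a_i$. In all applications, $D$ is the closed neighborhood of $\Oh(1)$ far vertices and of at most two $j$-paths with $j\ne i$. So only thinness has to be checked.

Fix $\rho\ge2$ with $(1+\varphi)^\rho\ge\rho^3\ge c_0$, large enough for the next proof.

\begin{lemma}\label{lem:tripod}
If some $\rho$-bush $X$ consists of far vertices, then there is a tripod disjoint from $Z$ with tips $a_1,a_2,a_3$ whose three tip-to-tip paths are connections.
\end{lemma}
\begin{proof}
Take a spanning tree of $X$ of depth at most $\rho$. A vertex is \emph{heavy} if it has at least $\rho^2$ descendants, counting itself. There are at most $\rho$ heavy vertices at each depth.

For $i=1,2,3$ we choose an exit $E_i$ from $X$ to $a_i$, with first vertex $e_i$. We let $x_i$ be a neighbor of $e_i$ in $X$ of least depth, and $P_i$ the tree path from $x_i$ to the root. The exit $E_i$ is chosen not to touch the heavy vertices and, for $j<i$, not to touch $E_j$, $P_j$, or any descendant of a neighbor of $e_j$. No neighbor of $e_j$ is heavy. So apart from the thin sets $N[E_j]$ we avoid only $\Oh(\Delta^2\rho^2)\le\theta\rho^3$ vertices, and Lemma~\ref{lem:access} applies.

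By construction, $x_i$ is the only neighbor of $e_i$ in $P_1\cup P_2\cup P_3$. Thus the six paths induce a connected bipartite graph in which the terminals have degree one. Take a minimal connected induced subgraph containing the terminals. By minimality, each vertex of a $2$-connected block separates the block from a terminal, and these terminals are distinct. Such a block would be a triangle. So the subgraph is a tree, and it is the required tripod.
\end{proof}

\begin{lemma}\label{lem:frame}
There are frame parameters, depending only on $\Delta$ and $\varphi$, such that the following holds for every $q$ and all large $Q$. Given the tripod of Lemma~\ref{lem:tripod}, one can find a switch disjoint from $Z$, or a $q$-consistent frame with at least $(1-\varphi)m$ live vertices.
\end{lemma}
\begin{proof}
We choose constants $d$, $\ell$, and $L(t)$ in this order, each sufficiently large, and put $\kappa=\theta/(4\Delta+4)$. We take $Q\ge\max(\Delta^{\ell+1},\rho^6,L(1)^2,\dots,L(q)^2)$.

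\emph{Routes.}
The \emph{height} of a vertex is its distance to $a_1$ in $G-O_1$. By Lemma~\ref{lem:access}, far vertices have height $\Oh(\log^4m)$. Choose a maximal set of far vertices at pairwise distance more than $\ell$, and call them \emph{net points}. The balls of radius $\lfloor\ell/2\rfloor$ around them are disjoint, and each has at least $(1+\varphi)^{\lfloor\ell/2\rfloor}$ vertices.

For every net point fix a walk, its \emph{stage}, as follows. Take $2\ell$ steps along a shortest path to $a_1$ in $G-O_1$. If the vertex reached is far, take at most $\ell$ more steps to a net point. Otherwise follow the shortest path to its end. A stage of the first type has length at most $3\ell$ and lowers the height by at least $\ell$. There are $m^{o(1)}$ stages of the second type.

Let $W$ be the set of vertices on all stages. Then
\[|W|\le(3\ell+1)(1+\varphi)^{-\lfloor\ell/2\rfloor}m+m^{o(1)}.\]
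Following stages gives every vertex of $W$ a \emph{route} to $a_1$ in $G-O_1$, of length $\Oh(\log^4m)$.

\emph{The frame.}
Let $F$ be the set of far vertices outside $B(W,d)$. For $\ell$ large in terms of $d$, we have $|F|\ge(1-\varphi)m$. Take a breadth-first forest rooted at $W$ and keep the ancestors of $F$. Its depth is at most $\ell$. For $y$ in this forest, let $T(y)$ be an induced $y$--$a_1$ path inside the union of $S(y)$ and the route of its root. It is a $1$-path. Let $\pi(y)$ be the parity of its length. If $y$ enters a path $P$, then $T(y)$ and $P$ together form an induced path.

Let $X$ be a path of live vertices with $\ell\le|X|\le\sqrt Q$. We check that the closed neighborhood of any route is thin around $X$. It misses $B(X,j)$ for $j<d$, and its total size settles the case $j\ge r$. For $d\le j<r$, the heights in $B(X,j+1)$ lie in an interval of length $|X|+2j+2$. The route therefore has $\Oh(|X|+j+\ell)=\Oh(|X|(j+1))$ vertices there, with an absolute implied constant. This suffices when $d$ is large in terms of $\Delta$ and $\theta$.

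We test (C1) and (C2) by brute force. It remains to turn a failure into a switch.

\emph{Failure of (C1).}
Let $X$ be the shared part of the two paths. Take an exit $E$ from $X$ to $a_3$ that does not touch $T(y)$, $T(y')$, or the at most $2t$ other vertices of the paths. This is possible because we avoid the neighborhoods of two routes and $\Oh(\Delta(\ell+t))\le\theta L(t)$ further vertices. Go from $a_1$ along $T(y)$, then along the path entered by $y$ up to its first vertex that touches $E$, and then along $E$. Do the same with $y'$. We obtain two $13$-connections of different parity.

\emph{Failure of (C2).}
Write $L=L(t)$. Take an exit $E_2$ from $\{v_1,\dots,v_L\}$ to $a_2$ that does not touch $T(y)$, or any $v_j$ with $j\notin\Gamma$ or $j\le\kappa L$. Here we avoid the neighborhood of one route and at most $(\Delta+1)(\ell+1+2\kappa L)\le\theta L$ further vertices. Let $j$ be the least index such that $v_j$ touches $E_2$. Then $j\in\Gamma$ and $j'\ge\kappa L-t$.

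Since $j'$ is large, there is an exit $E_3$ from $\{v_1,\dots,v_{j'}\}$ to $a_3$ that does not touch $T(y_j)$, $E_2$, or $v_{j'+1},\dots,v_j$. Let $i\le j'$ be the largest index such that $v_i$ touches $E_3$. Writing $\lambda_2,\lambda_3$ for the lengths of the two exits, we have three connections:
\[
\begin{array}{ll}
T(y),\ v_1\dots v_j,\ E_2 & \text{of parity } \pi(y)+j+1+\lambda_2,\\
T(y_j),\ v_{j'}\dots v_i,\ E_3 & \text{of parity } \pi(y_j)+j'-i+\lambda_3,\\
E_2,\ v_j\dots v_i,\ E_3 & \text{of parity } \lambda_2+j-i+\lambda_3.
\end{array}
\]
Modulo $2$ their sum is $(\pi(y)+j')+(\pi(y_j)+1)$. This is the sum of the two colors of $v_{j'}$, so it is odd. The three tip-to-tip lengths of a tripod have an even sum. Hence one of the connections forms a switch with the corresponding path of the tripod.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $Q$ as in Lemma~\ref{lem:frame}, and then a large $m_0\ge Q$. A graph with at most $m_0$ vertices is output as one set $V_i$. In a larger graph we repeatedly choose terminals for the current gadgets. If the far vertices induce no $\rho$-bush, we output the graph with the far vertices as $F_i$. Otherwise Lemmas~\ref{lem:tripod} and~\ref{lem:frame} give either a frame, which we output, or both a tripod and a switch. In the latter case we keep one gadget of a type that is still needed. After $|V(H)|+|E(H)|$ rounds, Lemma~\ref{lem:assemble} applies.

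If we meet a sparse set $X$ at any point, we delete $N(X)$ and start afresh on $X$ and on the rest of the graph. Charge $|N(X)|$ evenly to the vertices of $X$. A vertex is charged at most once by a set of size at most $Q$. The sizes of the sets charging it at least halve each time. Its total charge is thus at most $\varphi+\varphi\sum_{i\ge1}i^{-2}\le3\varphi$.
\end{proof}

\section{Algorithmic applications}\label{sec:algo}

We now round local solutions on the two kinds of pieces. Without bushes, local search is enough, by the usual exchange argument (compare~\cite{HQ}). With a frame, we apply local operations that keep the weight high and increase the sum of the squared marginals. We show that they can get stuck only near an integral solution. In the next two subsections, $G$ has $m$ vertices, maximum degree at most $\Delta$, and weights in $[0,1]$.

\subsection{Pieces with no bush}

\begin{lemma}\label{lem:nobush}
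Let $(1+\varphi)^\rho\ge\rho^3$. There is $k$ such that, if $G[F]$ has no $\rho$-bush, one can in polynomial time find an independent set of weight at least $\lp_k(G[F],\wei)-(\Delta+2)\varphi m$.
\end{lemma}
\begin{proof}
We work in $G[F]$. Start with $J=\emptyset$. While some independent set $A$ inside a ball of radius $\rho$ has $\wei(A)>\wei(J\cap N[A])+\varphi$, replace $J$ by $(J-N[A])\cup A$. This happens at most $m/\varphi$ times.

Let $I$ be independent and let $G'=G[I\oplus J]$, a bipartite graph. Color the vertices with boundedly many colors so that equal colors are at distance more than $2\rho+1$, and process the vertices in order of color. If $v$ is still present in $G'$, take the smallest ball $U_v$ around $v$ in the remaining graph whose neighborhood $Y_v$ there has size at most $\varphi|U_v|$. Remove $U_v\cup Y_v$. The radius of $U_v$ is less than $\rho$, as otherwise we would find a $\rho$-bush.

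The choice of $J$ gives $\wei(I\cap U_v)\le\wei(J\cap U_v)+|N_{G'}(U_v)|+\varphi$. The union of the sets $Y_v$ has size at most $\varphi m$ and contains every $N_{G'}(U_v)$. Summing, we get $\wei(I)\le\wei(J)+(\Delta+2)\varphi m$.

The sets $U_v,Y_v$ depend only on $I$ within bounded distance of $v$. So every inequality in this summation concerns $I$ on one ball of bounded radius. For large $k$ each of them can be averaged over a $k$-local solution, which proves the lemma.
\end{proof}

\subsection{Pieces with a frame}

\begin{lemma}\label{lem:round}
For all frame parameters and $\eta\in(0,1)$ there are $q$ and $k$ with the following property. Given a $q$-consistent frame on $G$ and a $k$-local solution of value $\nu$ that uses only live vertices, one can in polynomial time find an independent set of weight at least $\nu-3\eta m$.
\end{lemma}
\begin{proof}
All independent sets in this proof consist of live vertices. For each $j$, fix a greedy labeling with at most $\Delta^{j+1}$ labels that distinguishes vertices within distance $j$.

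A \emph{rule of radius $j$} turns $j$ independent samples of a local solution into a new local solution. Each vertex $v$ reads, on $B(v,j)$, the graph, the frame, the first $2j$ labelings, and the samples. These finite data specify a rational polynomial in the weights and in the probabilities of the solution on $B(v,j)$. Each vertex is selected, independently, with probability equal to this polynomial truncated to $[0,1]$. We keep the selected live vertices that have no selected neighbor. A rule turns a $k$-local solution into a $(k-j-1)$-local one, computable in polynomial time. There are countably many rules. Enumerate them, and let $k_q\ge q$ exceed the radii of the first $q$.

Put $\Psi=\sum_v(\wei(v)x_v+\eta x_v^2)$. We prove that the following holds for some $q$.
\begin{quote}
$(*)$ If the frame is $q$-consistent, $k\ge k_q$, and a $k$-local solution has $\sum_vx_v(1-x_v)\ge\eta m$, then one of the first $q$ rules raises $\Psi$ by at least $m/q$.
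\end{quote}
This implies the lemma with $k=(2q+2)k_q$. Indeed, $0\le\Psi\le2m$, so after at most $2q$ rules we reach marginals with $\sum_vx_v(1-x_v)<\eta m$ and $\sum_v\wei(v)x_v\ge\nu-\eta m$. The set $\{v:x_v>1/2\}$ is independent, and passing to it loses at most $2\eta m$ more.

\paragraph{Passing to a limit.}
Suppose that $(*)$ has a counterexample for every $q$. Root each at a uniformly random vertex $o$, and regard the weights, frame, labelings, and local distributions as marks. By compactness, a subsequence converges in the sense of Benjamini and Schramm~\cite{BS}. The limit is a random rooted marked graph $\mathbf G$. Its frame satisfies (C1) and (C2) for all $t$. Its local distributions define a probability measure $\mu$ on independent sets, whose marginals satisfy
\begin{equation}\label{eq:var}
\E[x_o(1-x_o)]\ge\eta.
\end{equation}

We use the mass transport principle~\cite{BS,AL}, which holds for $\mathbf G$ together with any finite number of independent samples from $\mu$. It says that if vertices send nonnegative mass to each other in a measurable, isomorphism-invariant way, then the expected masses sent and received by $o$ are equal. In particular, what holds almost surely at $o$ holds almost surely at all vertices.

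A \emph{factor} is an independent set defined in a measurable, isomorphism-invariant way from $\mathbf G$ and finitely many independent samples from $\mu$. Its marginals, conditional on $\mathbf G$, are denoted by $x'$. The indicator that $o$ belongs to a factor can be approximated in $L^1$ by continuous functions of bounded balls, and hence by rules. For a fixed rule, the change in $\Psi/m$ converges along the subsequence, and its limit is at most zero. Writing $\omega(v)=\wei(v)+2\eta x_v\in[0,3]$, we conclude that every factor satisfies
\begin{equation}\label{eq:max}
\E[\omega(o)(x'_o-x_o)]+\eta\,\E[(x'_o-x_o)^2]\le0.
\end{equation}
A factor is \emph{optimal} if the first term is zero. In that case $x'=x$ almost surely.

A \emph{modification} of $I$ is an independent set $I'$ with $I\oplus I'$ finite. Its \emph{loss} is $\omega(I-I')-\omega(I'-I)$. Let $\lambda_v(I)$ be the infimum of the losses of modifications with $v\in I\oplus I'$.

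\begin{claim}\label{clm:strict}
If $I$ is an optimal factor and $\lambda>0$, then almost surely $\Pr[\lambda_o(I)<\lambda\mid\mathbf G]\le2\lambda/\eta$.
\end{claim}
\begin{proof}
Fix $j$. Let $p_v$ be the conditional probability that $v\notin I$ and some modification inside $B(v,j)$ adds $v$ with loss less than $\lambda$. Suppose that $p_o>\lambda/\eta$ with positive probability. Let $Y$ consist of the vertices $v$ with $p_v>\lambda/\eta$ that have one fixed label in the $(2j+2)$-th labeling. Choose the label so that $\Pr[o\in Y]>0$.

Perform such a modification at every $v\in Y$ where one exists, breaking ties by labels. The modifications do not touch each other. We get a factor with $x'_v=x_v+p_v$ on $Y$. By mass transport, the left side of~\eqref{eq:max} is at least $\E[\mathbf 1_{o\in Y}(\eta p_o^2-\lambda p_o)]>0$, a contradiction. The same argument applies to modifications that remove $v$. Let $j\to\infty$.
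\end{proof}

So almost surely every nontrivial modification of an optimal factor has positive loss. Let $I,J$ be two copies of an optimal factor, independent given $\mathbf G$. Then $G[I\oplus J]$ has no finite component: swapping one would modify $I$ and $J$ with losses that sum to zero.

\paragraph{Sorting.}
By Observation~\ref{obs:enter}, every live ray has a suffix that some vertex enters. Extend its colors to a proper $2$-coloring of the ray. By (C1) this coloring does not depend on the entrance, and rays with a common suffix get the same colors there. Two rays in one component of $G[I\oplus J]$ \emph{agree} if their colorings extend to the same proper $2$-coloring of that component.

\begin{claim}\label{clm:agree}
Almost surely, any two rays in a component $K$ of $G[I\oplus J]$ agree.
\end{claim}
\begin{proof}
For $v\in K$ put $U(v)=F\cap N[S(v)]\subseteq B(v,\ell+1)$. First suppose that two rays have suffixes in one component $K'$ of $K-U(v)$. Pick $u\in K\cap U(v)$ with a neighbor in $K'$. Let $y$ be the vertex of $S(v)$ nearest to the root that touches $u$. Then $y$ enters every ray from $u$ in $K'\cup\{u\}$. Each of the two rays shares a suffix with such a ray, so they agree.

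Now suppose that $K$ contains two rays that disagree, and call such a component \emph{twisted}. Fix $v_0\in K$. Shortest paths in $K$ between distant vertices of the two rays all meet the finite set $U(v_0)$. A subsequence of them converges to a two-way infinite geodesic $\Lambda$ of $K$. Its two halves end in the same components of $K-U(v_0)$ as the two rays, so the halves disagree. By the first paragraph, $U(v)$ meets $\Lambda$ for every $v\in K$.

Call $v\in I\oplus J$ \emph{$t$-good} if all vertices of its component that lie in $U(v)$ are within distance $t$ of $v$ in that component, and \emph{$t$-bad} otherwise. Clearly $\Pr[o\text{ is $t$-bad}]\to0$ as $t\to\infty$. If twisted components occur with positive probability, then there is $t_0$ such that, with some probability $\alpha>0$, the root is a $t_0$-good vertex of a twisted component. Call such vertices \emph{senders}.

Let $t\ge t_0$ and $L=L(t)$. Each sender sends unit mass to every $t$-bad vertex within distance $L+t_0$ in its component. If $z$ receives mass from $u$, then $U(u)$ contains a vertex of $\Lambda$ within distance $L+2t_0$ of $z$ in the component. There are at most $7L$ such vertices of $\Lambda$, so $z$ receives at most $7L\Delta^{\ell+2}$. Choose $t$ with $7\Delta^{\ell+2}\Pr[o\text{ is $t$-bad}]<\alpha\kappa/2$. By mass transport, with positive probability some sender $u$ sends at most $\kappa L/2$.

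By Observation~\ref{obs:enter}, we can index $\Lambda$ as $(v_i)_{i\in\mathbb Z}$ so that some $y\in S(u)$ enters $v_1v_2\dots$. Then $v_1$ is within distance $t_0$ of $u$ in the component. So at most $\kappa L/2$ of $v_1,\dots,v_L$ are $t$-bad. Let $\Gamma$ consist of the indices $j\in(t,L]$ with $v_j$ being $t$-good. Then $|\Gamma|\ge(1-\kappa)L$. For $j\in\Gamma$, some $y_j\in S(v_j)$ enters a suffix $v_{j'}v_{j'-1}\dots$ of $v_jv_{j-1}\dots$. We have $j'\ge j-t$ because $\Lambda$ is a geodesic. By (C2), the two halves of $\Lambda$ agree, a contradiction.
\end{proof}

Every component of $G[I\oplus J]$ thus has a distinguished $2$-coloring. Let $I\vee J$ consist of $I\cap J$ and the vertices of color $0$. Let $I\wedge J$ consist of $I\cap J$ and the vertices of color $1$. Both are factors, and their marginals sum to $2x$. By~\eqref{eq:max}, both are optimal.

\paragraph{A monotone potential.}
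For a vertex $y$ of the forest, put $U(y)=F\cap N[S(y)]$ as before, and $U^-(y)=F\cap N[S(y)-y]$. For an independent set $A\subseteq U(y)$, let $c_I(y,A)$ be the infimum of the losses of modifications $I'$ of $I$ with $I'\cap U(y)=A$. For an optimal factor, $0\le c_I(y,A)\le3(\Delta+1)|U(y)|$. Put $A^-=A\cap U^-(y)$ and
\[h_I(y,A)=(-1)^{\pi(y)}\big(c_I(y,A)-c_I(y,A^-)\big).\]

\begin{claim}\label{clm:mono}
Almost surely $h_{I\vee J}(y,A)\ge\max\big(h_I(y,A),h_J(y,A)\big)$.
\end{claim}
\begin{proof}
By symmetry it suffices to compare $M=I\vee J$ with $J$. On every ray in $M\oplus J$, the vertices of color $0$ belong to $M$.

Suppose that $\pi(y)=1$. Let $M'$ and $J'$ be modifications of $M$ and $J$ that meet $U(y)$ in $A^-$ and $A$, respectively. Assume that an infinite component of $G[M'\oplus J']$ meets $A-A^-$. Then it contains a ray that starts in $A-A^-$ and has no other vertex in $U(y)$. The vertex $y$ enters this ray. Its first vertex lies in $J'$ and has color $0$, so all its vertices of color $0$ lie in $J'$. But a suffix of the ray avoids both modifications, a contradiction.

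So the components that meet $A-A^-$ are finite. Swap them between $M'$ and $J'$. We obtain modifications of $M$ and $J$ with the same total loss that meet $U(y)$ in $A$ and $A^-$, respectively. Hence
\[c_M(y,A)+c_J(y,A^-)\le c_M(y,A^-)+c_J(y,A),\]
which says that $h_M(y,A)\ge h_J(y,A)$. If $\pi(y)=0$, exchange the roles of $M$ and $J$ and of the two colors.
\end{proof}

Let $\Phi(I)$ be the sum of $h_I(y,A)$ over all $y\in S(o)$ and all independent $A\subseteq U(y)$. Set $\Phi(I)=0$ if $o$ is not live. On optimal factors, $|\Phi|$ is bounded in terms of $\Delta$ and $\ell$.

Suppose that $o\in I\oplus J$. Let $y$ be the vertex of $S(o)$ nearest to the root that touches $I\oplus J$. The sets $A=I\cap U(y)$ and $A'=J\cap U(y)$ agree on $U^-(y)$ and differ at some $v\in B(o,\ell+1)$. We have $c_I(y,A)=c_J(y,A')=0$, $c_I(y,A')\ge\lambda_v(I)$, and $c_J(y,A)\ge0$. Therefore
\[|h_I(y,A)-h_J(y,A)|+|h_I(y,A')-h_J(y,A')|\ge\lambda_v(I).\]
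By~\eqref{eq:var}, $\Pr[o\in I\oplus J]\ge2\eta$. Put $\lambda=\eta^2/(2\Delta^{\ell+2})$. By Claim~\ref{clm:strict}, the probability that $\lambda_v(I)<\lambda$ for some $v\in B(o,\ell+1)$ is at most $\eta$. Since $\max(a,b)=(a+b+|a-b|)/2$, Claim~\ref{clm:mono} gives
\[\E\,\Phi(I\vee J)\ge\E\,\Phi(I)+\lambda\eta/2.\]
A sample from $\mu$ is an optimal factor. Iterating from it yields optimal factors with arbitrarily large $\E\,\Phi$. This contradiction proves $(*)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:ptas} and~\ref{thm:subexp}}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
We may assume that $\Delta\ge3$. First let the weights lie in $[0,1]$, and fix $\varphi$. Take $\rho$ and the frame parameters from Theorem~\ref{thm:main}, then $q$ from Lemma~\ref{lem:round} with $\eta=\varphi$, and then $m_0$. Let $k\ge m_0$ be large enough for Lemmas~\ref{lem:nobush} and~\ref{lem:round}.

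Compute the partition of Theorem~\ref{thm:main}. Solve the small pieces exactly and the others by the two lemmas. Discarding $V_i-F_i$ from a local solution costs at most $\varphi|V_i|$. By subadditivity, the union of the resulting sets has weight at least
\begin{equation}\label{eq:additive}
\lp_k(G,\wei)-(\Delta+6)\varphi n.
\end{equation}

Now let the weights be arbitrary and positive, with total $w$. The optimum is at least $w/(\Delta+1)$. Fix an integer $b\ge2$, and let the \emph{class} of $v$ be $\lfloor\log_b\wei(v)\rfloor$. Delete the vertices whose class has the residue modulo $b$ of least total weight. Delete also every vertex that has a neighbor more than $b$ times heavier. We lose at most $(\Delta+1)w/b$.

Classes of adjacent vertices now differ by at most one. So the weights in each component are within a factor $b^b$ of each other. Scale each component to maximum weight $1$ and use~\eqref{eq:additive} with $\varphi=b^{-b-1}$. The total loss relative to $\lp_k(G,\wei)$ is at most $(2\Delta+7)w/b$. It remains to take $b\ge(2\Delta+7)(\Delta+1)/\eps$.

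Only the constant $q$ was obtained by compactness, and the later constants are computable from it. The algorithm can therefore try $q=1,2,\dots$ until its output has weight at least $(1-\eps)\lp_k(G,\wei)$, a condition it can test.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subexp}]
While some vertex $v$ has degree more than $\Delta$, branch on it: either delete $v$, or take $v$ and delete $N[v]$. A branch makes at most $n$ choices, of which at most $n/\Delta$ are of the second type. So there are $2^{\Oh(n\log\Delta/\Delta)}$ leaves. Apply Theorem~\ref{thm:ptas} at each leaf and return the best solution. For a large enough constant $\Delta$, the running time is $\Oh(2^{\gamma n})$.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have answered the opening question for approximation, but not for exact algorithms. The bound on $\lp_k$ cannot be made exact for constant $k$, as long odd cycles show. An exact polynomial-time algorithm is also unlikely, because our classes include subcubic planar graphs. Still, we expect the following.

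\begin{conjecture}
For every subcubic graph $H$, \textsc{MWIS} in graphs with no induced odd subdivision of $H$ admits a QPTAS and an exact algorithm with running time $2^{o(n)}$.
\end{conjecture}

For the exact algorithm, branching reduces the problem to bounded degree, and the vertices discarded by Theorem~\ref{thm:main} can be guessed. What is missing is an exact version of Lemmas~\ref{lem:nobush} and~\ref{lem:round}. For the QPTAS, the obstacle is the dependence on $\Delta$, for which our compactness argument gives no explicit bound. A quantitative proof of Lemma~\ref{lem:round} would be the natural first step.

\end{document}
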